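\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\SW}{\mathsf{SW}}

\begin{document}
\title{Minimum Dilation Triangulation of a Point Set is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set of points in the plane, a minimum dilation triangulation is one that minimizes the worst ratio between shortest-path distance and Euclidean distance. The complexity of finding one has been open for more than 25 years. We prove that (1) the problem is NP-hard; (2) it has no polynomial time approximation scheme unless P $=$ NP.
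\end{abstract}

\section{Introduction}

Given a straight-line graph on a point set $P$, the \emph{dilation} of two points is the length of a shortest path between them divided by their Euclidean distance. The dilation of the graph, also called its stretch factor, is the maximum over all pairs of points of $P$. Every point set has a triangulation of dilation less than 2, but the best achievable value depends on the set.

This paper is about the complexity of finding a \emph{minimum dilation triangulation}. Eppstein~\cite{Epp00} asked whether this can be done in polynomial time, and in 2025 Fekete et al.~\cite{FKP25} reported the question as unresolved.

Our main result is that the problem is NP-hard, and that it remains NP-hard when a small constant relative error is allowed.

\subsection{Dilation and plane spanners}

A graph of dilation at most $t$ is a \emph{$t$-spanner}, and it is \emph{plane} if no two edges cross. Every plane graph extends to a triangulation, and adding edges cannot increase dilation. Thus asking for a triangulation of dilation at most $t$ is the same as asking for a plane $t$-spanner.

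Chew~\cite{Chew89} proved that every point set has a plane 2-spanner, and Xia~\cite{Xia13} proved that the Delaunay triangulation has dilation below $1.998$. In the other direction, Dumitrescu and Ghosh~\cite{DG16} found a point set that requires dilation $1.4308$, and Fekete et al.~\cite{FKP25} raised this above $1.44$. See Bose and Smid~\cite{BS13} for a survey.

\subsection{Variants and related work}

Minimizing dilation is known to be hard when edges are scarce. Giannopoulos et al.~\cite{GKKKM10} proved NP-hardness for graphs with a prescribed number of edges, and for tours and paths. Cheong et al.~\cite{CHL08} proved it for spanning trees. Carmi and Chaitman-Yerushalmi~\cite{CC13} proved that finding a $t$-spanner of minimum weight is NP-hard. These are the closest earlier results. All of them limit the number or the total length of the edges, whereas in our problem the only restriction is that edges may not cross.

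For triangulations, Knauer and Mulzer~\cite{KM05} gave a local test that excludes edges from the optimum, and Fekete et al.~\cite{FKP25} gave exact methods that solve large instances in practice. We know of no earlier hardness result. Minimizing the total edge length of a triangulation was proved NP-hard by Mulzer and Rote~\cite{MR08}.

The plan of our reduction resembles that of the proof by Lubiw and Pathak~\cite{LP15} that flip distance between triangulations is NP-complete. (Pilz~\cite{Pilz14} found a similar proof independently, and flip distance is now known to be hard for simple polygons~\cite{AMP15} and convex polygons~\cite{Dor26}.) They replace each edge of a planar graph by a \emph{channel}. A channel is expensive unless, at one of its two ends, it gains access to a \emph{cap} vertex, and a diagonal called a \emph{lock} blocks that access. Our mechanism is analogous, and we borrow their vocabulary.

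Two things differ. First, the expense is now the length of a path, so the geometry is new. Second, dilation is a maximum rather than a sum, so we cannot count flipped locks as in a reduction from vertex cover. Instead, flipping a lock will hurt another channel. The resulting gadgets behave like the vertices in the constraint logic of Hearn and Demaine~\cite{HD05}.

\section{Triangulations of point sets}

\begin{theorem}\label{thm:main}
It is NP-hard to decide, for a point set $P$ and a rational number $t$, whether $P$ has a triangulation of dilation at most $t$. This holds even if $t$ is a suitable constant, no three points are collinear, and the coordinates are integers bounded by a polynomial in $|P|$.
\end{theorem}

\subsection{Proof idea}\label{sec:idea}

We reduce from planar monotone 3-SAT. The point set is a slightly perturbed piece of the triangular lattice, in which some lattice points are replaced by tiny chains of two or three points. The lattice has dilation $2/\sqrt3$, attained across the long diagonal of every rhombus formed by two adjacent triangles. We perturb it so that only selected rhombi, the channels, are critical. The way a chain is joined to its neighbours then decides which of its channels get a shortcut.

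We begin with the effect of a small perturbation on one rhombus. Let
\[
\dN=(0,1),\qquad \NE=(\tfrac{\sqrt3}{2},\tfrac12),\qquad \NW=(-\tfrac{\sqrt3}{2},\tfrac12),
\]
and let $\dS,\SW,\SE$ be their negatives. These six \emph{directions} generate the lattice, whose elements we call \emph{sites}. Each site $v$ in a large hexagon will carry a \emph{cluster} of one, two or three points of $P$. A point of the cluster is specified by an \emph{offset} $x\in\mathbb{R}^2$ with $|x|\le 222$, and is placed within distance $\delta^2$ of $v+\delta x$, in such a way that no three points of $P$ are collinear. Throughout, $\delta>0$ is a sufficiently small rational constant. The constants in $O(\cdot)$ and the required smallness of $\delta$ are absolute. In particular they do not depend on the size of the instance.

Let $u,u'$ be directions at angle $60^\circ$. A \emph{rhombus} has \emph{ends} $p$ and $q=p+u+u'$ and \emph{middles} $m=p+u$ and $m'=p+u'$. A \emph{passage} through $m$ is a simple path from a point $X$ at $p$ to a point $Y$ at $q$ that changes cluster exactly twice, from $p$ to $m$ and from $m$ to $q$. Suppose that it starts at offset $x$, leaves $p$ at offset $x'$, enters $m$ at $z$, leaves $m$ at $z'$, enters $q$ at $y'$ and stops at $y$. Let $\ell$ be the total length of its edges inside clusters, measured between offsets. Its \emph{excess} is
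\begin{equation}\label{eq:excess}
s=\ell+\ip{z-x'}{u}+\ip{y'-z'}{u'}-\tfrac23\ip{y-x}{u+u'}.
\end{equation}
Write $\tau(s)=(2+\delta s)/\sqrt3$, and let $e=(u+u')/\sqrt3$ be the unit vector from $p$ towards $q$.

\begin{property}\label{prop:length}
A passage from $X$ to $Y$ with excess $s$ has length $\tau(s)\ip{Y-X}{e}+O(\delta^2)$. This also equals $\tau(s)|XY|+O(\delta^2)$.
\end{property}
\begin{proof}
For bounded $w$ we have $|u+\delta w|=1+\delta\ip{w}{u}+O(\delta^2)$. Hence the length is
\[
2+\delta\bigl(\ell+\ip{z-x'}{u}+\ip{y'-z'}{u'}\bigr)+O(\delta^2).
\]
Multiplying $\ip{Y-X}{e}=\sqrt3+\delta\ip{y-x}{u+u'}/\sqrt3+O(\delta^2)$ by $\tau(s)$ gives the same expression. The component of $Y-X$ perpendicular to $e$ is $O(\delta)$, so $|XY|=\ip{Y-X}{e}+O(\delta^2)$.
\end{proof}

We now define channels. For integers $j\equiv k\pmod 2$, the \emph{node} $[j,k]$ in \emph{column} $j$ and at \emph{level} $k$ is the site $(\sqrt3j/2,\,3k/2)$. Column 0 is the \emph{axis}. Every third site of a column is a node, so every other site lies directly above or directly below a node. Sites that are not nodes will carry a single point.

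A \emph{channel} is a rhombus with ends $[j,k]$ and $[j+1,k\pm1]$. The end closer to the axis is its \emph{inner} end, and the other is its \emph{outer} end. One middle lies directly above the lower end and the other lies directly below the upper end. The middle in the column of the outer end is the \emph{cap}. See Figure~\ref{fig:gadgets}(a).

Consider one end of a channel. Let $u$ be the direction from this end to one middle, and $u'$ the direction to the other. A \emph{route} to the first middle is a simple path inside the cluster, possibly with no edges, whose last point is joined to that middle. If it has length $\ell$ and runs from offset $x$ to offset $x'$, its \emph{cost} is
\begin{equation}\label{eq:cost}
\ell-\ip{x'-x}{u}+\tfrac13\ip{x}{2u'-u}.
\end{equation}
If the middle $m$ has offset $z$, its \emph{toll} in this channel is $\ip{z}{m-m'}$. A passage through $m$ consists of a route from each end, and regrouping the terms of~\eqref{eq:excess} gives
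\begin{equation}\label{eq:sum}
\text{excess}=\text{cost of one route}+\text{toll of }m+\text{cost of the other route}.
\end{equation}

Each node is an end of four channels, and we call these incidences its \emph{ports}. Given a plane graph on $P$, the \emph{cost of a port} is the maximum, over the points of the cluster, of the cheapest cost of a route from that point to the cap. It is infinite if some point has no route. We will assign every port a number, its \emph{full cost}. The port is \emph{open} if its cost is less than its full cost, and \emph{closed} otherwise. The tolls will force selected channels to be open at one end at least.

There are three kinds of nodes. A \emph{plain} node has a single point with offset $0$, and its ports have full cost $0$. They are never open. The other two kinds are the gadgets below. When a gadget is magnified by $1/\delta$, an edge from one of its points to the neighbouring site in direction $u$ tends to a ray in direction $u$. So for small $\delta$ we can read off crossings from the picture of segments and rays. We denote that neighbour by $u$ as well.

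A \emph{variable gadget} lies on the axis and has offsets $L=(-1,0)$ and $R=(1,0)$. Its four caps are $\NE,\SE,\NW,\SW$, and all four ports have full cost $\sqrt3/6+2-\sqrt3$. Start with the edge $LR$, join $L$ to $\dN,\dS,\NW,\SW$, and join $R$ to $\dN,\dS,\NE,\SE$. The \emph{true state} is obtained by flipping $R\,\dN$ to $L\,\NE$. The \emph{false state} is obtained by flipping $L\,\dN$ to $R\,\NW$. Neither state has a crossing.

\begin{property}\label{prop:variable}
In both states every port costs at most its full cost. The upper right port in the true state, and the upper left port in the false state, cost at least $0.08$ less. In no plane graph are both upper ports open.
\end{property}
\begin{proof}
At either right port, \eqref{eq:cost} gives cost $-\sqrt3/6$ for the route $R$, cost $\sqrt3/6$ for the route $L$, and the full cost for the route $LR$. The left ports are symmetric. Since $2-\sqrt3>0.08$, the first two statements follow. If both upper ports are open then $L\,\NE$ and $R\,\NW$ are both edges, and these cross.
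\end{proof}

\begin{figure}[t]
\centering
\newcommand{\gatebase}{%
\draw (0,0)--(2,1)--(9,0);
\draw (0,-5)--(0,7); \draw (2,1)--(2,7); \draw (9,0)--(9,-5);
\draw (-3.46,2)--(0,0)--(-3.46,-2);
\draw (12.46,2)--(9,0)--(12.46,-2);
\fill (0,0) circle (.3); \fill (2,1) circle (.3); \fill (9,0) circle (.3);
\node at (-1,-2) {\scriptsize $A$};
\node at (3,3) {\scriptsize $B$};
\node at (8,-1.4) {\scriptsize $C$};}
\begin{tikzpicture}[scale=1.5]
\draw (0,0)--(.866,.5)--(.866,1.5)--(0,1)--cycle;
\draw (0,1)--(.866,.5);
\draw[very thick] (0,0)--(.866,.5)--(.866,1.5);
\fill (0,0) circle (.05) node[right=3pt] {\scriptsize inner};
\fill (.866,1.5) circle (.05) node[right] {\scriptsize outer};
\fill (.866,.5) circle (.03) node[right] {\scriptsize cap};
\fill (0,1) circle (.03);
\node at (.5,-.4) {(a)};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=.22]
\gatebase
\draw[very thick] (2,1)--(2,-5); \draw[very thick] (9,0)--(9,7);
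\node at (4.5,-7) {(b)};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=.22]
\gatebase
\draw[very thick] (0,0)--(9,0); \draw (9,0)--(9,7);
\node at (4.5,-7) {(c)};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=.22]
\gatebase
\draw (2,1)--(2,-5); \draw[very thick] (2,1)--(12.39,7);
\node at (4.5,-7) {(d)};
\end{tikzpicture}
\caption{(a) A channel to the right of the axis. (b)--(d) A magnified gate in states 0, 1 and 2. Rays with the same direction end at the same neighbour.}
\label{fig:gadgets}
\end{figure}

A \emph{gate} to the right of the axis has offsets
\[
A=(0,0),\qquad B=(2,1),\qquad C=(9,0).
\]
Its left ports are \emph{inputs} and its right ports are \emph{outputs}:
\[
\begin{array}{ll|c|c|l}
\multicolumn{2}{c|}{\text{port}} & \text{cap }u & \frac13(2u'-u) & \text{full cost}\\ \hline
I_1 & \text{lower left} & \dS & (-1/\sqrt3,\,0) & \alpha=\sqrt5-1-2/\sqrt3\approx0.081\\
I_2 & \text{upper left} & \dN & (-1/\sqrt3,\,0) & \beta=\sqrt{50}-1-3\sqrt3\approx0.875\\
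O_1 & \text{upper right} & \NE & (-\sqrt3/6,\,1/2) & \gamma=\sqrt5+\sqrt{50}-9\sqrt3/2\approx1.513\\
O_2 & \text{lower right} & \SE & (-\sqrt3/6,\,-1/2) & \gamma
\end{array}
\]
A gate may also be reflected in the horizontal line through its node, and gates to the left of the axis are reflected in the vertical line. The names of ports follow the reflections, which preserve all costs.

In \emph{state 0} the gate has edges $AB$ and $BC$, all three points are joined to $\dN$ and $\dS$, point $A$ is joined to $\NW$ and $\SW$, and point $C$ is joined to $\NE$ and $\SE$. The edges $B\,\dS$ and $C\,\dN$ are the \emph{locks}. \emph{State 1} is obtained from state 0 by flipping $B\,\dS$ to $AC$. \emph{State 2} is obtained from state 0 by flipping $C\,\dN$ to $B\,\NE$. No state has a crossing; see Figure~\ref{fig:gadgets}.

\begin{property}\label{prop:gate-upper}
In each state every port costs at most its full cost. The following ports cost at least $0.08$ less: $I_1,I_2$ in state 0; $I_2,O_1,O_2$ in state 1; and $I_1,O_1$ in state 2.
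\end{property}
\begin{proof}
We list a route from each point, with its cost~\eqref{eq:cost} to three decimals.
\[
\begin{array}{c|c|lr|lr|lr}
\text{port}&\text{states}&\multicolumn{2}{c|}{\text{from }A}&\multicolumn{2}{c|}{\text{from }B}&\multicolumn{2}{c}{\text{from }C}\\ \hline
I_1&0,2& A&0& B&-1.155& C&-5.196\\
I_1&1& A&0& BA&\alpha& C&-5.196\\
I_2&0,1& A&0& B&-1.155& C&-5.196\\
I_2&2& A&0& B&-1.155& CB&\beta\\
O_1&0& ABC&\gamma& BC&\gamma-\alpha& C&-2.598\\
O_1&1& AC&1.206& BC&\gamma-\alpha& C&-2.598\\
O_1&2& AB&0.004& B&-0.077& C&-2.598\\
O_2&0,2& ABC&\gamma& BC&-0.568& C&-2.598\\
O_2&1& AC&1.206& BC&-0.568& C&-2.598
\end{array}
\]
The statement follows because $\alpha>0.08$.
\end{proof}

Next we show that no other way of connecting a gate does better.

\begin{property}\label{prop:gate-lower}
In any plane graph, if $I_1$ is open then $O_2$ is closed. If $I_1$ and $I_2$ are both open then $O_1$ is closed too.
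\end{property}
\begin{proof}
A route between two given points costs at least as much as the single segment between them. At the inputs, the single segments have these costs:
\[
\begin{array}{c|cccccc}
& AB&AC&BA&BC&CA&CB\\ \hline
I_1&3.236&9&\alpha&4.916&3.804&2.875\\
I_2&1.236&9&2.081&6.916&3.804&\beta
\end{array}
\]
No entry is below the full cost of its port. So if an input is open, all three points are joined directly to its cap.

Suppose $I_1$ is open. The edge $B\,\dS$ crosses $AC$, and the edge $C\,\dS$ crosses both $A\,\SE$ and $B\,\SE$. The only possible route from $A$ to $\SE$ is therefore $ABC$, which costs $\gamma$. If $I_2$ is open as well, then $C\,\dN$ is an edge, and it crosses both $A\,\NE$ and $B\,\NE$. The only possible route from $A$ to $\NE$ is again $ABC$, which costs $\gamma$.
\end{proof}

Think of a channel that is open at its inner end as carrying the value true away from the axis. A gate that receives true can afford to close that input and flip a lock. It can then copy the value from $I_1$ to both outputs, or pass it from $I_2$ to $O_1$. One gadget thus serves both for fan-out and for disjunction.

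\subsection{Details of the reduction}\label{sec:details}

An instance $\Phi$ of \emph{planar monotone 3-SAT} is a formula in conjunctive normal form in which each clause has at most three literals, all positive or all negative. It comes with a crossing-free drawing. The variables are disjoint segments of a vertical line. Positive clauses are vertical segments to the right of the line, and negative clauses are vertical segments to the left. Each occurrence of a variable is a horizontal \emph{leg} between the variable and the clause. De Berg and Khosravi~\cite{BK12} proved that satisfiability of such instances is NP-complete.

We first redraw $\Phi$ using channels.

\begin{property}\label{prop:layout}
In polynomial time we can place gadgets at nodes within polynomial distance of the origin, leave all other nodes plain, and choose a set of channels called \emph{wires}, each directed away from the axis and labelled by a set of literals, so that:
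\begin{enumerate}
\item[(a)] Each variable $\xi$ has a variable gadget. The only possible wires there are the upper right channel, labelled $\{\xi\}$, and the upper left channel, labelled $\{\neg\xi\}$.
\item[(b)] Each gate has one or two incoming wires. If it has one, the wire enters at $I_1$ and the channel at $I_2$ has a plain inner end. If it has two, its only outgoing wire leaves at $O_1$. Each outgoing label is the union of the incoming labels.
\item[(c)] Every wire starts at a gadget. The labels of the wires that end at plain nodes are exactly the clauses of $\Phi$.
\end{enumerate}
\end{property}
\begin{proof}
Put the $i$th variable at $[0,4i]$. We describe the right side, and the left side is symmetric. Each variable that occurs positively sends a wire to a gate at $[1,4i+1]$. We then advance column by column. In each step every gate of the current column sends a wire one level up or one level down (or both), and we put a gate at the end of each wire unless stated otherwise. We use three operations. Between operations, the gates of the current column are at least four levels apart.

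To \emph{copy} a gate, let it send wires both up and down, while all higher gates move up and all lower gates move down. Continue for one more step in the same directions. To \emph{merge} two consecutive gates, move the upper one and all gates above it down, and all other gates up, until the two wires meet in one gate. To \emph{finish} a gate, move all gates up, and leave the end of that gate's wire plain.

First copy until there is one gate for each leg, in the vertical order of the legs. Then process the clauses in order of increasing distance from the line of variables. A leg lying between two legs of a clause belongs to a closer clause. So when a clause is processed its gates are consecutive, and we merge them and finish the result. If $\Phi$ has size $h$, there are $O(h)$ operations of $O(h)$ steps each.

Two gates in one column are exactly two levels apart only in the middle of a copy, when they next move away from each other, or at the end of a merge, when they next move to the same node. Hence the second input of a gate with one incoming wire comes from a plain node. In column 1 this node is $[0,4i+2]$. Finally, reflect each gate as required by (b).
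\end{proof}

Call a channel \emph{active} if it is a wire or ends at an input of a gate. For a channel whose two ports have full costs $f$ and $f'$, we prescribe the following tolls:
\[
\begin{array}{ll}
100.08-f-f' & \text{for the cap, if the channel is active,}\\
100-f-f' & \text{for the cap, if the channel is not active,}\\
111 & \text{for the other middle.}
\end{array}
\]
These tolls determine the remaining offsets. A site directly above a node is a middle of exactly two channels. If its offset is $z$, its tolls are $\ip{z}{\NW}$ and $\ip{z}{\NE}$. Write the prescribed values as $100+a$ and $100+b$, where $|a|,|b|\le11$. The unique solution is $z=200\,\dN+w$ with $w=((b-a)/\sqrt3,\,a+b)$, and $|w|\le22$. A site directly below a node is symmetric.

Put $\sigma(v)=1$, $0$ or $-1$ according as $v$ is directly above a node, is a node, or is directly below a node. Then every offset at every site $v$ has the form
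\begin{equation}\label{eq:offset}
200\,\sigma(v)\,\dN+w,\qquad |w|\le22.
\end{equation}

Let $H$ be a regular hexagon of polynomial size, with sides parallel to lattice directions, that contains all sites within distance 2 of a gadget. The set $P$ consists of the clusters of the sites in $H$. A linear function that vanishes on a lattice direction cannot have opposite signs on two directions $u,u'$ at angle $60^\circ$. Therefore, if $H$ contains $p$ and $p+iu+ju'$ with $i,j\ge0$, it contains all sites $p+i'u+j'u'$ with $0\le i'\le i$ and $0\le j'\le j$. In particular it contains the middles of any rhombus whose ends it contains.

A \emph{standard graph} on $P$ is obtained by putting each gadget in one of its states, and joining any two adjacent sites that both carry a single point. A standard graph is plane. Indeed, edges along the same lattice edge share an endpoint, any other two edges can meet only near a common site, and the states have no crossings. Each cluster is connected, and any two adjacent sites are joined by at least one edge.

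We first show that in a standard graph only the channels matter.

\begin{property}\label{prop:other}
In a standard graph, any two points at opposite ends of a rhombus that is not a channel are joined by a passage of excess less than $100$.
\end{property}
\begin{proof}
The ends $p,q$ satisfy $\sigma(p)=\sigma(q)$. Substitute~\eqref{eq:offset} into~\eqref{eq:excess}. For a passage through $m$, the terms $200\,\sigma(v)\,\dN$ contribute
\[
200\,\bigl(\sigma(m)-\sigma(p)\bigr)\,\ip{\dN}{m-m'}.
\]
Adjacent sites have different values of $\sigma$, and their heights differ by at least $1/2$. If $\sigma(p)=1$, let $m$ be the higher middle. If $\sigma(p)=-1$, let $m$ be the lower middle. If $\sigma(p)=0$ then $pq$ is horizontal, since the rhombus is not a channel, and we let $m$ be the higher middle, which has $\sigma(m)=-1$. In each case the contribution is at most $-100$.

At most two of the three clusters are gadgets, and any two points of a gadget are joined inside it by a path of length less than 10. So there is a passage through $m$ with $\ell\le20$. The terms $w$ contribute at most $44+44+\frac{2}{\sqrt3}\cdot44<140$. The excess is therefore less than $60$.
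\end{proof}

Next we give the lower bound, which applies to every plane graph.

\begin{property}\label{prop:active}
In a plane graph on $P$ with dilation at most $\tau(100.07)$, every active channel has an open port.
\end{property}
\begin{proof}
Let the channel have ends $p,q$ and middles $m,m'$. The points at $m$ and $m'$ are joined by an edge, because any other path between them visits a third site and has length at least $2-O(\delta)$. This edge crosses every segment from a point at $p$ to a point at $q$, so no such segment is an edge.

Suppose both ports are closed, with full costs $f$ and $f'$. Choose a point $X$ at $p$ all of whose routes to the cap cost at least $f$, and a point $Y$ at $q$ all of whose routes to the cap cost at least $f'$. A shortest path from $X$ to $Y$ has length at most $2+O(\delta)$. It changes cluster at least twice, and each change takes length at least $1-O(\delta)$. So it changes cluster exactly twice, through a site adjacent to both $p$ and $q$. In other words, it is a passage.

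If it goes through the cap, its excess is at least $100.08$ by~\eqref{eq:sum}. Suppose it goes through the other middle. In~\eqref{eq:cost} we have $\ell\ge\ip{x'-x}{u}$, $|x|\le9$ and $|2u'-u|=\sqrt3$, so every route costs at least $-3\sqrt3$. The excess is then at least $111-6\sqrt3>100.08$. In both cases Property~\ref{prop:length} shows that the length is at least $\tau(100.08)|XY|-O(\delta^2)$. For small $\delta$ this exceeds $\tau(100.07)|XY|$, a contradiction.
\end{proof}

\subsection{Putting the pieces together}

So far we have looked only at pairs of points across a single rhombus. The following claim, proved in the appendix, takes care of all other pairs.

\begin{claim}\label{claim:far}
Suppose that in a standard graph any two points at opposite ends of a rhombus are joined by a passage of excess at most $100$. Then the graph has dilation at most $\tau(100.02)$.
\end{claim}

\begin{lemma}\label{lem:main}
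If $\Phi$ is satisfiable, some standard graph on $P$ has dilation at most $\tau(100.02)$. If $\Phi$ is not satisfiable, every plane graph on $P$ has dilation greater than $\tau(100.07)$.
\end{lemma}
\begin{proof}
Take a satisfying assignment, and call a wire \emph{true} if its label contains a true literal. Put each variable gadget in the state given by the assignment. Put a gate in state 1 if a true wire enters at $I_1$. Otherwise put it in state 2 if a true wire enters at $I_2$, and in state 0 if not.

We apply Properties~\ref{prop:variable} and~\ref{prop:gate-upper}. No port exceeds its full cost. Every true wire saves $0.08$ at its inner end; here we use that a gate in state 2 has two incoming wires, so its only outgoing wire is at $O_1$. Every other active channel ends at a gate, because the wires that end at plain nodes are true, and it saves $0.08$ at that gate. By~\eqref{eq:sum}, any two points at opposite ends of a channel are joined by a passage through the cap with excess at most $100$. Property~\ref{prop:other} covers the other rhombi, and Claim~\ref{claim:far} gives the bound.

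Conversely, take a plane graph with dilation at most $\tau(100.07)$. Set a variable to true exactly when the upper right port of its gadget is open. We show, by induction on the distance from the axis, that a wire that is open at its inner end has a true literal in its label. For wires leaving the axis this follows from Property~\ref{prop:variable}. If an output of a gate is open, then some input is closed, by Property~\ref{prop:gate-lower}. The channel at that input is active, so by Property~\ref{prop:active} it is open at its inner end. That end is not plain, so by Property~\ref{prop:layout}(b) the channel is a wire. Its label contains a true literal by induction, and hence so does the outgoing label.

Each clause is the label of a wire whose outer end is plain, and therefore closed. By Property~\ref{prop:active} this wire is open at its inner end. Thus every clause is satisfied.
\end{proof}

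It remains to write down the coordinates.

\begin{claim}\label{claim:size}
For fixed $\delta$, we can place the points in polynomial time so that no three are collinear and, after scaling, all coordinates are integers bounded by a polynomial in $n=|P|$.
\end{claim}
\begin{proof}
The number $n$ is polynomial in the size of $\Phi$, and $H$ has diameter $O(\sqrt n)$. The offsets come from a fixed finite set of algebraic vectors, so the positions $v+\delta x$ can be approximated efficiently. Take a square grid of spacing $\delta^2/(4n^2)$. Within distance $\delta^2$ of each position we can find an $n^2\times n^2$ block of grid points. Place the points one at a time. The earlier points span fewer than $n^2$ lines, and each line contains at most $n^2$ points of the block. So some point of the block avoids them all.
\end{proof}

Fix $\delta$, and fix a rational $t$ between $\tau(100.02)$ and $\tau(100.07)$. A standard graph extends to a triangulation whose dilation is no larger. By Lemma~\ref{lem:main}, $P$ has a triangulation of dilation at most $t$ if and only if $\Phi$ is satisfiable. This proves Theorem~\ref{thm:main}.

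\section{Approximation and plane spanners}

Since $\delta$ does not depend on $\Phi$, the ratio $\tau(100.07)/\tau(100.02)$ of the two bounds in Lemma~\ref{lem:main} is a constant greater than 1. Moreover, the lower bound holds for all plane graphs, while the upper bound is attained by a standard graph. In a standard graph, a point at a node has degree at most 6. Any other point has at most three edges to the node in its own column, at most three edges in total to its two other adjacent nodes, and at most three further edges. So the maximum degree is at most 9, and we obtain the following.

\begin{theorem}\label{thm:apx}
There is a constant $\varepsilon>0$ such that it is NP-hard to approximate, within a factor $1+\varepsilon$, the minimum dilation of a triangulation of a given point set. The same holds for the minimum dilation of a plane graph on the point set, and of a plane graph of maximum degree at most $d$, for every $d\ge9$.
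\end{theorem}

\section{Conclusion}

Finding a minimum dilation triangulation is NP-hard, and unless P $=$ NP the best approximation ratio achievable in polynomial time is a constant greater than 1. Our $\varepsilon$ is very small and we have not tried to optimize it, so a wide gap remains below the ratio $1.998$ given by the Delaunay triangulation. We do not know whether the decision problem lies in NP, since checking a dilation involves comparing sums of square roots. Our construction also says nothing about points in convex position.

\appendix
\section{Proof of Claim~\ref{claim:far}}

Let $X$ and $Y$ be distinct points at sites $p$ and $q$. If $p=q$, then either $XY$ is an edge or the two points are $A$ and $C$ of a gate. In the second case their dilation is at most $(\sqrt5+\sqrt{50})/9+O(\delta)$, which is less than $2/\sqrt3$.

Now let $p\ne q$. Choose directions $u,u'$ at angle $60^\circ$ and integers $a,b\ge0$ such that
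\[
q-p=a(u+u')+bu.
\]
Put $e=(u+u')/\sqrt3$ and $t=\tau(100.01)$. Walk from $p$ to $q$ by $a$ steps $u+u'$ followed by $b$ steps $u$. As shown in Section~\ref{sec:details}, this walk stays in $H$. Choose a point at each site of the walk, starting with $X$ and ending with $Y$, and let $V,W$ be two consecutive chosen points.

If the step is $u+u'$, the hypothesis and Property~\ref{prop:length} give a path from $V$ to $W$ of length at most
\[
\tau(100)\ip{W-V}{e}+O(\delta^2)\le t\,\ip{W-V}{e}.
\]
If the step is $u$, there is a path of length $1+O(\delta)$, while $\ip{W-V}{e}=\sqrt3/2+O(\delta)$. This path has length at most $t\,\ip{W-V}{e}+K\delta$ for an absolute constant $K$. Adding up, we get a path from $X$ to $Y$ of length at most
\[
tE+K\delta b,\qquad\text{where } E=\ip{Y-X}{e}.
\]

Let $D=|XY|$, so that $0<E\le D$. If $b=0$ we are done. If $b\ge1$, the component of $Y-X$ perpendicular to $e$ has length at least $b/2-O(\delta)\ge b/4$. Hence
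\[
D-E=\frac{D^2-E^2}{D+E}\ge\frac{b^2}{32D}.
\]
Using $t\ge1$ and the inequality of arithmetic and geometric means,
\[
\tau(100.02)\,D-tE=\frac{0.01\,\delta}{\sqrt3}\,D+t(D-E)
\ge\frac{\delta D}{200}+\frac{b^2}{32D}\ge\frac{b\sqrt\delta}{40}.
\]
This is at least $K\delta b$ once $\delta\le(40K)^{-2}$. The path therefore has length at most $\tau(100.02)\,D$, for all $a$ and $b$. \qed

\end{document}
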